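# Exact Thermodynamics of the Double sinh-Gordon Theory at All Temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transfer integral of the 1+1-dimensional double sinh-Gordon theory is quasi-exactly solvable: finitely many levels are algebraic, at a discrete set of temperatures. We prove that these levels determine the entire spectrum at every temperature. The partition function of an antiperiodic system of any length is a convergent Newton series in traces of finite matrices, with an explicit error bound. In the thermodynamic limit we obtain exact expressions for the free energy, its temperature derivatives, and all correlation lengths. The free energy of a double sine-Gordon model follows in the same way.

---

Field theories with kinks in one space dimension are standard models of domain walls in ferroelectrics, polymers, and hydrogen-bonded chains. Their equilibrium properties are governed by the transfer integral [1], whose spectrum is that of a Schrödinger operator with the temperature in the role of Planck's constant. Expansions are available at low and high temperatures. The crossover at which kinks form lies between these regimes, and exact information about it is scarce.

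Khare, Habib, and Saxena [2] obtained such information for the double sinh-Gordon (DSHG) theory, using the quasi-exactly solvable (QES) potential of Razavy [3]. They found the free energy and some correlation lengths at six temperatures. The algebraic solutions extend to an infinite discrete sequence of temperatures, with $m$ levels known at the $m$th one [4]. Outside this algebraic sector, levels have been characterized implicitly through Heun functions [5]. Most recently, Ren and Wu [6] gave a quantization condition in terms of irregular conformal blocks, and a spectral determinant defined by the large-order behavior of a recurrence. In these treatments the QES solutions are special cases or tests.

In this Letter we show that the QES solutions alone solve the problem at all temperatures. They even determine the nonalgebraic levels, which to our knowledge has not been noticed. Two known ideas enter. The first is that a Darboux-Crum transformation [7] removes all the QES levels at once, as in $\mathcal N$-fold supersymmetry [8] and the spectral equivalences of the sextic oscillator [9]. The second is continuation from the integers by Newton series [10], with even and odd integers treated separately as in Regge theory. (Analyticity in the QES parameter has also been used in resurgence [11].) Our observation is that the sum and the difference of the antiperiodic partition functions of the theory and its Darboux partner are finite traces at alternate integers, and that both can be rigorously interpolated.

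The Hamiltonian of the theory is

$$
H=\int_0^L dx\left[\tfrac12\pi^2+\tfrac12(\partial_x\phi)^2+(\zeta\cosh2\phi-n)^2\right],
$$

where $n>\zeta>0$ and $n$ need not be an integer. At inverse temperature $\beta$, set

$$
\lambda=\sqrt2\,n\beta,\qquad a=\zeta/n,\qquad t=nL/\sqrt2 .
$$

The transfer integral leads to the operator

$$
h(\lambda)=-\partial_\phi^2+\lambda^2v,\qquad v=(a\cosh2\phi-1)^2, \tag{1}
$$

with simple eigenvalues $0<\varepsilon_0<\varepsilon_1<\cdots$ and eigenfunctions $\Psi_k$ of parity $(-1)^k$. The energies of Ref. [2] are $E_k=\varepsilon_k/2\beta^2$. We omit the usual Gaussian factor, which is independent of the potential. The partition functions for $\phi(L)=\phi(0)$ and for $\phi(L)=-\phi(0)$ are then

$$
Z_P=\sum_k e^{-t\varepsilon_k/\lambda},\qquad Z_A=\sum_k(-1)^ke^{-t\varepsilon_k/\lambda}. \tag{2}
$$

Both give the free energy density $E_0$ as $L\to\infty$, and the inverse correlation lengths are $\beta(E_k-E_0)$. A tilde will denote the same quantities for the single well $\tilde v=(a\cosh2\phi+1)^2$.

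The QES temperatures are $\lambda=m=1,2,\dots$. For each $m$, define $m\times m$ matrices on a basis $u_p$, $p=-(m-1),-(m-3),\dots,m-1$, by $Ju_p=u_{-p}$ and

$$
M_mu_p=[m^2(1+a^2)-p^2]\,u_p-ma\,[(m-1-p)u_{p+2}+(m-1+p)u_{p-2}]. \tag{3}
$$

Our only input will be

$$
P_m=\operatorname{tr}e^{-tM_m/m},\qquad A_m=\operatorname{tr}Je^{-tM_m/m},\qquad R_m(\varepsilon)=\det(1-\varepsilon M_m^{-1}).
$$

The last is a normalized critical polynomial of Bender-Dunne type [4,12]. For a sequence $c_m$, the Newton series on the nodes $x_j=r+dj$ is

$$
\mathcal N[c](\lambda)=\sum_{j=0}^\infty\binom{(\lambda-r)/d}{j}\sum_{i=0}^j(-1)^{j-i}\binom ji\,c_{r+di}. \tag{4}
$$

We write $\mathcal N_{\rm all}$, $\mathcal N_{\rm odd}$, and $\mathcal N_{\rm even}$ for $(r,d)=(1,1)$, $(1,2)$, and $(2,2)$. Below we prove three results, each valid for **every** $\lambda>0$.

1) At every length $L$,

$$
Z_A=\tfrac12\mathcal N_{\rm odd}[A](\lambda)+\tfrac12\mathcal N_{\rm even}[A](\lambda), \tag{5}
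$$

$$
Z_P-\tilde Z_P=\mathcal N_{\rm all}[P](\lambda),\qquad 0<\tilde Z_P\le e^{-4n\zeta\beta L}Z_P. \tag{6}
$$

2) For $0\le\varepsilon<\tilde\varepsilon_0(\lambda)$,

$$
\mathcal N_{\rm all}[R(\varepsilon)](\lambda)=\prod_{k=0}^\infty\frac{1-\varepsilon/\varepsilon_k}{1-\varepsilon/\tilde\varepsilon_k}. \tag{7}
$$

This range always contains $\varepsilon_0$, so $2\beta^2E_0$ is the smallest positive zero of the series. At $\lambda=m$ the series terminates and equals $R_m$, which gives back the QES energies of Ref. [2].

3) Let $Z_A^{(N)}(t)$ be the right side of Eq. (5) with $N$ terms kept in each series. Put $D_k^{(N)}(t)=\det[Z_A^{(N)}(t+i+j)]_{i,j=0}^k$ and $t_N=\lceil\sqrt{\ln N}\,\rceil$. Then for every $k\ge0$,

$$
\varepsilon_0+\dots+\varepsilon_k=\lambda\lim_{N\to\infty}\ln\frac{D_k^{(N)}(t_N)}{D_k^{(N)}(t_N+1)}. \tag{8}
$$

For $k=0$ one may differentiate under the limit any number of times with respect to $\lambda$. This gives the internal energy, the entropy, and the specific heat.

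We begin with the algebra at $\lambda=m$. Put $z=ma$ and realize the basis as

$$
u_p=\exp\left(p\phi-\tfrac z2\cosh2\phi\right).
$$

Differentiation gives

$$
h(m)u_p=\left[m^2+z^2-p^2+2zp\sinh2\phi-2z(m-1)\cosh2\phi\right]u_p,
$$

which is Eq. (3), while $J$ is the reflection $\phi\to-\phi$. The span of the $u_p$ therefore has a basis of $m$ eigenfunctions. A nonzero element of this span has at most $m-1$ real zeros, so by the oscillation theorem these eigenfunctions are $\Psi_0,\dots,\Psi_{m-1}$.

Crum's identity [7] states that if $m$ eigenfunctions of $h$ have a nonvanishing Wronskian $W$, and $Q$ is the monic differential operator of order $m$ that annihilates them, then $Qh=[h-2(\ln W)'']Q$. In our case

$$
Q=\prod_p(\partial_\phi+z\sinh2\phi-p),\qquad W\propto\exp\left(-\tfrac{mz}2\cosh2\phi\right).
$$

Thus $-2(\ln W)''=4mz\cosh2\phi$, and

$$
Q\,h(m)=\tilde h(m)\,Q. \tag{9}
$$

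The eigenfunctions of $h$ and $\tilde h$ decay faster than any exponential, together with their derivatives. Hence $Q$ maps each $\Psi_k$ with $k\ge m$ to a nonzero eigenfunction of $\tilde h$. Conversely, the kernel of the formal adjoint $Q^\dagger$ is spanned by the functions $\exp(p\phi+\frac z2\cosh2\phi)$ and contains no nonzero normalizable function. So $Q^\dagger$ maps each eigenfunction of $\tilde h$ to a nonzero eigenfunction of $h$ orthogonal to all the $u_p$. It follows that

$$
\tilde\varepsilon_k(m)=\varepsilon_{k+m}(m),\qquad k=0,1,2,\dots. \tag{10}
$$

Substitution in Eq. (2) gives, at $\lambda=m$,

$$
Z_P-\tilde Z_P=P_m,\qquad Z_A-(-1)^m\tilde Z_A=A_m. \tag{11}
$$

The sign $(-1)^m$ is what makes a complete solution possible. The odd integers sample $Z_A+\tilde Z_A$ and the even integers sample $Z_A-\tilde Z_A$, so the unknown partner can be eliminated once both functions have been interpolated.

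Interpolation requires control at complex temperature. We use three standard facts about the Schatten norms $\|\cdot\|_\nu$ [13]. They are Hölder's inequality, the lower semicontinuity of the trace norm under weak limits, and the Kato-Seiler-Simon inequality

$$
\|f(-i\partial_\phi)g(\phi)\|_\nu^\nu\le\frac1{2\pi}\int|f|^\nu\int|g|^\nu,\qquad \nu\ge2 .
$$

For $\operatorname{Re}\mu=\sigma>0$ and integer $\nu\ge2$, consider

$$
X_\nu(\mu)=\left[e^{t\partial_\phi^2/(\nu\mu)}\,e^{-t\mu v/\nu}\right]^\nu .
$$

Since $\operatorname{Re}(1/\mu)=\sigma/|\mu|^2$, the bracket equals $Y=e^{t\sigma\partial_\phi^2/(\nu|\mu|^2)}e^{-t\sigma v/\nu}$ multiplied on each side by a unitary operator. Therefore

$$
\|X_\nu(\mu)\|_1\le\|Y\|_\nu^\nu\le b(t\sigma)\,|\mu|,\qquad b(\alpha)=\frac1{\sqrt{4\pi\alpha}}\int_{-\infty}^\infty e^{-\alpha v}\,d\phi . \tag{12}
$$

The $X_\nu$ are contractions, analytic in $\mu$. For real $\mu$ they converge strongly to $e^{-th(\mu)/\mu}$ by Trotter's formula. By Vitali's theorem they converge weakly throughout $\operatorname{Re}\mu>0$ to an analytic operator function $T(\mu)$, which inherits the bound (12). Cauchy's estimates, tested against finite rank operators, then show that $T$ is analytic in trace norm.

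Consequently $Z_P=\operatorname{Tr}T$ and $Z_A=\operatorname{Tr}JT$ are analytic in the right half plane. Because $b$ is decreasing, they are bounded by $b(t\sigma)|\mu|$ in all of $\operatorname{Re}\mu\ge\sigma$. The same holds for $\tilde Z_P$ and $\tilde Z_A$, since $\tilde v\ge v$.

Functions of polynomial growth in a half plane are represented by their Newton series [10]. We include the argument because we need the remainder, and must also allow nodes outside the half plane. Let $f$ be analytic with $|f(\mu)|\le B|\mu|^q$ for $\operatorname{Re}\mu\ge\sigma$, where $q\ge0$ is an integer and $\sigma>0$ is not a node. Suppose that $c_{x_j}=f(x_j)$ whenever $x_j>\sigma$. The first $N$ terms of Eq. (4) form the Lagrange polynomial

$$
\mathcal N^{(N)}[c](\lambda)=\sum_{j<N}c_{x_j}\ell_j(\lambda),\qquad \ell_j(\lambda)=\prod_{i<N,\;i\ne j}\frac{\lambda-x_i}{x_j-x_i}.
$$

For $N>q$ and $\operatorname{Re}\lambda>\sigma$, closing the contour to the right gives

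$$
f(\lambda)-\sum_{j<N,\;x_j>\sigma}f(x_j)\ell_j(\lambda)=\int_{-\infty}^\infty\frac{d\eta}{2\pi}\,\frac{f(\mu)}{\lambda-\mu}\prod_{j<N}\frac{\lambda-x_j}{\mu-x_j},\qquad\mu=\sigma+i\eta . \tag{13}
$$

The first $q+1$ factors of the product make the integral absolutely convergent. Each remaining factor is bounded in modulus by

$$
\frac{|x_j-\lambda|}{|x_j-\sigma|}=1-\frac{\operatorname{Re}\lambda-\sigma}{dj}+O(j^{-2}).
$$

For the finitely many nodes $x_j<\sigma$, the same expansion gives $\ell_j(\lambda)=O(N^{-(\operatorname{Re}\lambda-x_j)/d})$. Hence

$$
f(\lambda)-\mathcal N^{(N)}[c](\lambda)=O\big(N^{-(\operatorname{Re}\lambda-\sigma)/d}\big), \tag{14}
$$

uniformly on compact subsets of $\operatorname{Re}\lambda>\sigma$. If $\sigma<1$, the constant depends on $f$ only through $B$ and $q$.

Result 1) now follows. For small $\sigma>0$, apply Eq. (14) to $Z_A+\tilde Z_A$ on the odd integers and to $Z_A-\tilde Z_A$ on the even integers. By Eq. (11), adding the two series proves Eq. (5). Applying it to $Z_P-\tilde Z_P$ on all positive integers proves the equality in Eq. (6). Finally, $\tilde v\ge v+4a$ implies

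$$
\tilde\varepsilon_k\ge\varepsilon_k+4a\lambda^2, \tag{15}
$$

and $4a\lambda t=4n\zeta\beta L$, which proves the inequality.

The truncation error in these series can be made explicit. Take $\lambda$ real, $0<\sigma<\min(\lambda,\frac12)$, and $N\ge2$. In Eq. (13) we have $|f(\mu)|\le2b(t\sigma)|\mu|$ and $|\mu|\le|\mu-x_0|$. The Cauchy-Schwarz inequality bounds the integral of $|\lambda-\mu|^{-1}|\mu-x_1|^{-1}$ by $\pi[(\lambda-\sigma)(x_1-\sigma)]^{-1/2}$. Each series in Eqs. (5) and (6) therefore obeys

$$
\big|\mathcal N-\mathcal N^{(N)}\big|\le b(t\sigma)\,|\lambda-r|\,\sqrt{\frac{x_1-\sigma}{\lambda-\sigma}}\;\prod_{j=1}^{N-1}\frac{|x_j-\lambda|}{x_j-\sigma}. \tag{16}
$$

We next pass to the thermodynamic limit and prove result 2). For real $\mu=\rho$ and $t=\rho\tau$, Eq. (12) gives

$$
\sum_ke^{-\tau\varepsilon_k(\rho)}\le(4\pi\tau)^{-1/2}\int e^{-\tau\rho^2v}d\phi .
$$

The zeros of $v$ are quadratic and $v$ grows faster than $\phi^4$, so $\int e^{-\alpha v}d\phi\le C\min(\alpha^{-1/2},\alpha^{-1/4})$ for all $\alpha>0$. Here and below, $C$ denotes constants depending only on $a$. At $\tau=1/\varepsilon_k$ the left side above is at least $(k+1)/e$. This yields

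$$
\frac1{\varepsilon_k(\rho)}\le C\min\left\{\frac1{\rho(k+1)},\;\frac1{\rho^{2/3}(k+1)^{4/3}}\right\}.
$$

Splitting the sum over $k$ at $k+1=\rho$, we find

$$
\operatorname{Tr}\tilde h(\rho)^{-1}\le\operatorname{Tr}h(\rho)^{-1}\le C\,\frac{\ln(2+\rho)}\rho . \tag{17}
$$

Fix $0\le\varepsilon<\tilde\varepsilon_0(\lambda)$. Since $\tilde\varepsilon_0$ is continuous and increasing, there is a noninteger $\sigma\in(0,\lambda)$ with $\kappa=1-\varepsilon/\tilde\varepsilon_0(\sigma)>0$. Let $\mu=\rho e^{i\theta}$ have real part at least $\sigma$. In the sense of quadratic forms,

$$
\tilde h(\mu)-\varepsilon=\tilde h(\rho)^{1/2}\left[1-\Lambda+(\mu/\rho)^2\Lambda-\varepsilon\tilde h(\rho)^{-1}\right]\tilde h(\rho)^{1/2}, \tag{18}
$$

where $\Lambda=\tilde h(\rho)^{-1/2}\rho^2\tilde v\,\tilde h(\rho)^{-1/2}$ satisfies $0\le\Lambda\le1$. After multiplication by $e^{-i\theta}$, the bracket has Hermitian part

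$$
\cos\theta\,[1-\varepsilon\tilde h(\rho)^{-1}]\ge\kappa\sigma/\rho .
$$

It is therefore invertible, and its inverse has norm at most $\rho/\kappa\sigma$. The same argument applies to $h(\mu)$ with $\varepsilon=0$. Together with Eq. (17), this gives

$$
\|h(\mu)^{-1}\|_1+\|(\tilde h(\mu)-\varepsilon)^{-1}\|_1\le\frac{C}{\kappa\sigma}\ln(2+|\mu|).
$$

Both inverses are analytic in trace norm, as one sees by varying $\mu$ in Eq. (18) with $\rho$ held fixed. Since $|\det(1+X)|\le e^{\|X\|_1}$ [13], the function

$$
f(\mu)=\det[1-\varepsilon h(\mu)^{-1}]\;\det[1+\varepsilon(\tilde h(\mu)-\varepsilon)^{-1}]
$$

is analytic and polynomially bounded for $\operatorname{Re}\mu\ge\sigma$. For real $\mu$ it is the product in Eq. (7). At integers $m>\sigma$, Eq. (10) reduces it to $R_m(\varepsilon)$. Equation (14) now proves Eq. (7), and Eq. (15) shows that $\varepsilon_0$ lies in the stated range.

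For result 3) we use Hadamard's method of Hankel determinants [14]. Write $Z_A(t)=\sum_l(-1)^ly_l^t$, where the numbers $y_l=e^{-\varepsilon_l/\lambda}<1$ are strictly decreasing and summable. Let $D_k(t)$ be the determinant formed with the exact $Z_A$. The Cauchy-Binet formula gives

$$
D_k(t)=\sum_{l_0<\dots<l_k}\;\prod_i(-1)^{l_i}y_{l_i}^t\prod_{i<j}(y_{l_i}-y_{l_j})^2 .
$$

For large $t$ the term $l_i=i$ dominates, so that

$$
D_k(t)=K_k\,(y_0\cdots y_k)^t\left[1+O\big((y_{k+1}/y_k)^t\big)\right],\qquad K_k\ne0. \tag{19}
$$

For $t\ge1$ the entries of the determinant are bounded, and $b(t\sigma)\le b(\sigma)$. Equation (16) then gives $D_k^{(N)}(t)-D_k(t)=O(N^{-(\lambda-\sigma)/2})$, uniformly in $t\ge1$. At $t=t_N$ and $t=t_N+1$ we have $|D_k|\ge e^{-O(\sqrt{\ln N})}$, so the relative error tends to zero. Equation (8) follows from Eq. (19).

To justify differentiation, take $T(\mu)$ at $t=1$. For integer $t$ we have $Z_A=\operatorname{Tr}JT(\mu)^t$, because both sides are analytic and agree for real $\mu$. On a small disk about $\lambda$, the simple leading eigenvalue $y_0(\mu)$ and its projector $\Pi(\mu)$ are analytic, with $J\Pi=\Pi$. By continuity, $\|T(1-\Pi)\|\le\gamma|y_0|$ on such a disk for some $\gamma<1$. Hence $Z_A=y_0^t[1+O(\gamma^t)]$ uniformly there. Since Eq. (14) is also uniform, the limit (8) with $k=0$ is uniform on the disk, and all its derivatives converge. This completes the proof.

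With every $\varepsilon_k$ known, Eq. (2) gives $Z_P$ exactly at any length. Each $\Psi_k$ is, up to normalization, the everywhere convergent power series solution of $h\Psi=\varepsilon_k\Psi$ with $(\Psi,\Psi')=(1,0)$ or $(0,1)$ at the origin, according to its parity. The field distribution $\Psi_0^2$ and the static correlation functions at all distances are thus fixed as well. Even at a QES temperature, these correlation functions involve nonalgebraic levels, which Eq. (8) supplies from the algebraic levels at the other QES temperatures.

Two limits provide checks. The series (5) begins

$$
2Z_A=A_1+A_2+\tfrac{\lambda-1}2(A_3-A_1)+\tfrac{\lambda-2}2(A_4-A_2)+\cdots,
$$

with $A_1=e^{-t(1+a^2)}$ and $A_2=2e^{-t(3+4a^2)/2}\sinh2at$. To first order in $t$, Eq. (3) gives $A_m=1-tm(1+a^2)$ for odd $m$ and $A_m=2amt$ for even $m$. To this order $Z_A=\frac12[1-\beta L(n-\zeta)^2]$, as expected for a short antiperiodic system, whose field is pinned near $\phi=0$.

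In the second limit, $a\to0$, the matrix $M_m$ becomes diagonal. With $\xi=\sqrt{\lambda^2-\varepsilon}$, the Newton series of the limiting polynomials sums to

$$
\left[\frac{\Gamma(\frac12)\,\Gamma\big(\frac{\xi+\lambda+1}2\big)}{\Gamma(\lambda+\frac12)\,\Gamma\big(\frac{\xi-\lambda+1}2\big)}\right]^2 .
$$

Its double zeros at $\xi=\lambda-1-2k>0$ are the levels of two decoupled Morse wells, for noninteger as well as integer $\lambda$.

The convergence in Eq. (16) is algebraic, and slow at high temperature. Its exponent can be raised at will by using QES data from other values of $\zeta/n$. Given $s>0$, put $a_s=a\lambda/(\lambda+s)$ and $t_s=t(\lambda+s)/\lambda$. Replace $th/\mu$ and $t\tilde h/\mu$ by

$$
t_s\left[-\mu^{-1}\partial_\phi^2+\mu w^2\pm2sw+s^2/\mu\right],\qquad w=a_s\cosh2\phi\mp1 .
$$

At $\mu=\lambda+s$ these are the physical operators. At $\mu=m+s$ they form a Crum pair with $z=a_s(m+s)$. The proof of Eq. (12) applies with the integral replaced by the finite quantity $\int e^{-t_s(\sigma w^2\pm2sw)}d\phi$. Equation (5) therefore remains true if $A_m$ is computed with $ma\to a_s(m+s)$ and $t/m\to t_s/(m+s)$, and its error becomes $O(N^{-(\lambda+s-\sigma)/2})$. The constant depends on $s$, and we make no claim that these series outperform direct numerical solution of Eq. (1).

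We close with the QES double sine-Gordon (DSG) potential $(n+\zeta)^2-(\zeta\cos2\phi-n)^2$ [4]. Its transfer operator is generated by

$$
g(\lambda)=-\partial_\phi^2+\lambda^2\left[(1+a)^2-(a\cos2\phi-1)^2\right],
$$

acting on functions of period $\pi$. For odd $m$ the functions $u_p(i\phi)$ have this period, and $g(m)$ acts on them as $m^2(1+a)^2-M_m$.

The remaining levels occur in pairs of opposite parity. This is the coexistence property of the Whittaker-Hill equation [15], and it follows from Eq. (9) under $\phi\to i\phi$. Indeed, let $S$ be the shift by $\pi/2$ and put $G=S\prod_p(\partial_\phi-z\sin2\phi-ip)$. For odd $m$ the operator $G$ commutes with $g(m)$, anticommutes with $J$, and satisfies $G^\dagger=-G$. Its kernel is the algebraic subspace. On each eigenspace in the orthogonal complement, $G$ is thus invertible and reverses parity, so the trace of $J$ vanishes there.

On the circle, the bound (12) becomes

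$$
\|X_\nu\|_1\le\sum_{k\in\mathbb Z}e^{-4t\sigma k^2/|\mu|^2}\le1+|\mu|\sqrt{\pi/4t\sigma}.
$$

Equation (14) then gives, at all temperatures and lengths,

$$
\operatorname{Tr}Je^{-tg(\lambda)/\lambda}=\mathcal N_{\rm odd}\left[e^{-tm(1+a)^2}\operatorname{tr}Je^{tM_m/m}\right](\lambda). \tag{20}
$$

The ground state of $g$ is simple and even, so the proof of Eq. (8) for $k=0$ carries over. The matrices (3) therefore also give the free energy, entropy, and specific heat of this DSG model at every temperature.

---

[1] D. J. Scalapino, M. Sears, and R. A. Ferrell, Phys. Rev. B **6**, 3409 (1972); J. A. Krumhansl and J. R. Schrieffer, *ibid.* **11**, 3535 (1975).

[2] A. Khare, S. Habib, and A. Saxena, cond-mat/9707222; S. Habib, A. Khare, and A. Saxena, cond-mat/9808008.

[3] M. Razavy, Am. J. Phys. **48**, 285 (1980).

[4] O. B. Zaslavskii and V. V. Ulyanov, Sov. Phys. JETP **60**, 991 (1984); A. Khare and B. P. Mandal, J. Math. Phys. **39**, 3476 (1998); F. Finkel, A. González-López, and M. A. Rodríguez, math-ph/9905020.

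[5] L. J. El-Jaick and B. D. B. Figueiredo, arXiv:1209.4673; Q. Dong, F. A. Serrano, G.-H. Sun, J. Jing, and S.-H. Dong, arXiv:1805.06426.

[6] J. Ren and X. Wu, arXiv:2611.34588.

[7] M. M. Crum, Quart. J. Math. **6**, 121 (1955).

[8] H. Aoyama, M. Sato, and T. Tanaka, quant-ph/0106037; T. Tanaka, hep-th/0212276.

[9] P. Dorey, C. Dunning, and R. Tateo, hep-th/0103051.

[10] N. E. Nörlund, *Leçons sur les séries d'interpolation* (Gauthier-Villars, Paris, 1926). For a recent use in continuation in spin, see A. Homrich, D. Simmons-Duffin, and P. Vieira, arXiv:2211.13754.

[11] C. Kozçaz, T. Sulejmanpasic, Y. Tanizaki, and M. Ünsal, arXiv:1609.06198.

[12] C. M. Bender and G. V. Dunne, hep-th/9511138.

[13] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, Providence, 2005), Chaps. 2–4.

[14] P. Henrici, *Applied and Computational Complex Analysis*, Vol. 1 (Wiley, New York, 1974), Chap. 7.

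[15] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, New York, 1966), Chap. 7.
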